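# Privately Estimating a Gaussian with One Convex Score

Claude

*Autonomous unpublished manuscript*

## Abstract

Alabi, Kothari, Tankala, Venkat and Zhang gave efficient, private and outlier-robust algorithms that learn a $d$-dimensional Gaussian from a nearly quadratic number of samples. We give short proofs of their upper bounds that do not use the sum-of-squares method.

- For pure differential privacy (DP), we recover their main theorem and its $\widetilde O(d^2\log\kappa)$ sample bound, where $\kappa$ bounds the condition number. The algorithm repeats the exponential mechanism with one convex score, which has one variable per sample and one matrix inequality. Its accuracy follows from two applications of Cauchy–Schwarz.
- For approximate DP, we recover their $\widetilde O(d^2)$ bound by reducing to the pure case. The reduction removes distant outliers using $O(\log n)$ Gaussian vectors whose covariance estimates the inverse of the unknown covariance.

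## 1 Introduction

Suppose we must learn $\mathcal N(\mu,\Sigma)$ in total variation distance from a sample in which an adversary has replaced an $\eta$ fraction of the points. Without privacy, $\widetilde O(d^2)$ samples suffice in polynomial time [DKK+17]. Alabi et al. [AKTVZ23] and, concurrently, Hopkins, Kamath, Majid and Narayanan [HKMN23] showed that differential privacy preserves this dependence on $d$.

We know of two proofs under pure DP, and both rest on sum-of-squares (SoS). The proof in [AKTVZ23] reduces to the mean estimator of [HKM22]. That estimator has a coarse localization phase, followed by a private descent whose directions are sampled using an SoS program. The proof in [HKMN23] uses an SoS relaxation as a score. This score is only quasi-convex, and sampling from it requires volume computation with approximate membership oracles.

**This Work.** We replace this machinery by a score that is convex and Lipschitz on a cube, and we prove its properties directly. We use no private or robust estimator as a black box. For the main theorem, the only substantial outside results are the matrix Chernoff bound, the ellipsoid method and the classical grid walk for log-concave sampling.

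### 1.1 Our Results

**Definition 1.1** ([DMNS06]). Two datasets are *neighbors* if they differ in one point. An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(x)\in E]\le e^\varepsilon\Pr[\mathcal M(x')\in E]+\delta$ for all neighbors $x,x'$ and all events $E$. The case $\delta=0$ is called $\varepsilon$-DP, or pure DP.

An *$\eta$-corruption* of a list replaces at most an $\eta$ fraction of its entries, with full knowledge of the list. Throughout, $\alpha,\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $\kappa,R\ge2$. Our first theorem is the main theorem of [AKTVZ23].

**Theorem 1.2** (Pure DP Gaussian estimation). *Let $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$. There is a polynomial-time $\varepsilon$-DP algorithm that takes an $\eta$-corrupted sample from $\mathcal N(\mu,\Sigma)$ of size*
$$n\ge\widetilde O\Big(\frac{d^2\log\kappa}{\varepsilon}+\frac{d^2}{\alpha^2\varepsilon}+\frac{d\log R}{\varepsilon}\Big)$$
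*and, with probability at least $0.99$, outputs $(\widehat\mu,\widehat\Sigma)$ with $\mathrm{TV}(\mathcal N(\mu,\Sigma),\mathcal N(\widehat\mu,\widehat\Sigma))\le\alpha+O(\sqrt\eta)$.*

A few more rounds of the same mechanism give a better rate. In the next two theorems, $\eta$ is known and is at most a small absolute constant.

**Theorem 1.3** (Sharper robustness). *In Theorem 1.2, the error can be reduced to $\alpha+O(\eta\log(1/\eta))$, using*
$$n\ge\widetilde O\Big(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\varepsilon}+\frac{d^2\log\kappa+d\log R}{\varepsilon}\Big).$$

**Theorem 1.4** (Approximate DP). *With no bounds $R$ and $\kappa$, a polynomial-time $(\varepsilon,\delta)$-DP algorithm achieves error $\alpha+O(\eta\log(1/\eta))$ with probability $0.99$, using*
$$n\ge\widetilde O\Big(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\varepsilon}+\frac{d^2\log(1/\delta)}{\varepsilon}\Big).$$
*If $\Sigma=I$ is known, then $d^2$ may be replaced by $d$, and $\|\widehat\mu-\mu\|\le\alpha+O(\eta\sqrt{\log(1/\eta)})$.*

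Taking $\alpha=\eta$ gives both approximate DP theorems of [AKTVZ23]. We do not revisit their lower bound.

Our contribution is the proofs rather than the rates. Up to logarithmic factors, Theorem 1.3 appears in [HKMN23]. That paper also treats small failure probabilities, and its dependence on $\log(1/\delta)$ is additive, which is better than ours.

### 1.2 Additional Related Work

**Private Estimation.** Recursive private preconditioning is due to [KLSU19]. The idea of driving it with a pure DP mean estimator applied to $xx^\top$ is from [AKTVZ23]. Combining a convex-programming score with log-concave sampling is from [HKM22], which builds on [BST14]. Scores that count modified samples appear in [AD20, HKMN23, AUZ23].

The SoS approach remains in use, for example for person-level privacy [KMMMU26]. The recent optimal mechanisms of [dONM26] address a different problem, releasing the empirical covariance of bounded data.

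**Robust Statistics.** Reweighting samples under a spectral constraint goes back to [DKK+16]. Our score is a variant of the packing program of [CDG19]. Section 5 follows the refinement of robust covariance estimates in [DKK+16, CDGW19]. The halving ridge parameter in Section 4.3 is borrowed from spectral sparsification [KLMMS14].

**Approximate DP.** Lemma 6.1 combines known ideas:

- subsample-and-aggregate [NRS07] and propose-test-release [DL09];
- the consensus weights of [TCKMS22, AL22];
- the Gaussian sampling mechanism of [AKTVZ23] (see also [BBDS12]), which we reprove.

Estimating Mahalanobis norms by random projection follows [SS11]. Private covariance estimation for data with bounded leverage is treated in [BHS23].

We have not seen two of our ingredients elsewhere: the score (4.1), and the use of a private sketch of $\Sigma^{-1}$ as an outlier filter.

### 1.3 Organization

Section 2 explains the ideas and Section 3 collects standard tools. Section 4 proves Theorem 1.2 and needs nothing from later sections. Sections 5 and 6 prove Theorems 1.3 and 1.4.

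## 2 Techniques

### 2.1 Pure DP Estimation

If a random vector $z$ has mean $\theta$ and $\mathbb E\,zz^\top\preceq I$, then
$$\mathbb E\binom1z\binom1z^{\!\top}\preceq M(\theta):=\begin{pmatrix}1&\theta^\top\\ \theta&I\end{pmatrix}.$$
We score $\theta$ by how much of the sample must be discarded before the rest fits under $M(\theta)$. This score has three useful properties.

- Discarding a point can only help the inequality, so the score has low sensitivity.
- $M$ is affine in $\theta$, so the score is convex.
- If little is discarded, the unused part of $M(\theta)$ is a positive semidefinite (PSD) matrix with a small corner entry. Its off-diagonal block is then small, and this determines $\theta$ approximately.

Convexity comes from bounding the *uncentered* second moment. The price is that one call only improves the current estimate by a constant factor, so we recenter and repeat. For the covariance, we measure the error relative to $\Sigma+\lambda I$ and halve $\lambda$ in each round.

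### 2.2 Approximate DP Robust Estimation

It suffices to reduce $\kappa$ and $R$ to $\mathrm{poly}(d)$. Robust estimation uses $\widetilde O(d^2)$ points per batch, so we can afford only a few batches. Their average is stable enough to release $O(\log n)$ Gaussian samples, but a preconditioner needs at least $d$.

We therefore sample from the *inverse* covariance. Then $O(\log n)$ samples estimate the Mahalanobis norms of all data points, and we discard the long ones. After that, batches of size $\widetilde O(d)$ agree with one another, and there are enough of them to release a preconditioner.

## 3 Preliminaries

**Notation.** The letters $C,c$ denote large and small absolute constants. Symmetric matrices form a Euclidean space under the Frobenius inner product. For $A\succ0$, put $\|x\|_A=\|A^{-1/2}x\|$ for vectors and $\|Q\|_A=\|A^{-1/2}QA^{-1/2}\|_F$ for symmetric matrices. We often use
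$$A\preceq sB\ \Longrightarrow\ \|x\|_B\le\sqrt s\,\|x\|_A\ \text{ and }\ \|Q\|_B\le s\|Q\|_A,\tag{3.1}$$
and the fact that $\|Q\|_A\le a$ implies $-aA\preceq Q\preceq aA$.

If $\|m-\mu\|_\Sigma$ and $\|S-\Sigma\|_\Sigma$ are at most $a\le1/2$, then $\mathrm{TV}(\mathcal N(\mu,\Sigma),\mathcal N(m,S))=O(a)$. This follows from Pinsker's inequality and the formula for the Gaussian KL divergence. Privacy parameters add under adaptive composition.

### 3.1 Computational Model

As in [AKTVZ23], inputs have polynomially many bits. For Theorem 1.4 we adopt their convention that $\Sigma\succeq2^{-b}I$ with $b=\mathrm{poly}(d)$. The value of $b$ affects only the running time.

We write square roots exactly. In Sections 4 and 5 they are taken only of public quantities, so rounding them cannot affect privacy, and the accuracy bounds have room for the rounding error. In Section 6, the error in sampling continuous distributions is absorbed into $\delta$.

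### 3.2 Concentration

**Fact 3.1** (Matrix Chernoff [Tro12]). *Let $W_i$ be independent $D\times D$ matrices with $0\preceq W_i\preceq\ell I$, and let $0<a\le1$. If $\sum\mathbb EW_i\preceq I$, then $\sum W_i\preceq(1+a)I$ except with probability $De^{-a^2/(3\ell)}$. If $\sum\mathbb EW_i=I$, then also $\sum W_i\succeq(1-a)I$ except with probability $De^{-a^2/(2\ell)}$.*

**Definition 3.2.** Vectors $u_1,\dots,u_n$ are *$\alpha$-regular* if $\|\frac1n\sum u_i\|\le\alpha$ and $\frac1n\sum u_iu_i^\top\preceq(1+\alpha)I$.

**Lemma 3.3.** *Let $g_1,\dots,g_n\sim\mathcal N(0,I_d)$ be independent. For $p=1$ let $u_i=g_i$, and for $p=2$ let $u_i=(g_ig_i^\top-I)/\sqrt2$. If $n\ge\widetilde O(d^p/\alpha^2)$, then with probability $1-10^{-4}$ the $u_i$ are $\alpha$-regular and every $\|g_i\|^2$ is at most $K:=C(d+\log n)$.*

*Proof.* In both cases $u_i$ has mean zero and identity covariance, in dimension $D\le d^p$. Thus $\mathbb E\|\frac1n\sum u_i\|^2=D/n$, and Markov's inequality bounds the mean. The bound on $\|g_i\|^2$ is the $\chi^2$ tail bound, and it implies $\|u_i\|^2\le K^p$. Finally, apply Fact 3.1 to $W_i=\frac1nu_iu_i^\top\mathbf 1\{\|g_i\|^2\le K\}$. ∎

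### 3.3 The Exponential Mechanism

**Fact 3.4** (Grid walk [AK91]; see also [BST14]). *Let $f:[-1,1]^D\to\mathbb R$ be convex and $(N/\sqrt D)$-Lipschitz, where $N$ is an integer. Let $\Gamma$ be the set of centers of the $(2N)^D$ subcubes of side $1/N$. Let $\pi\propto e^{-\tilde f}$ on $\Gamma$, where $|\tilde f-f|\le1$, and let $\gamma\in(0,1)$. After $\mathrm{poly}(N,D,\log(1/\gamma))$ steps of the lazy Metropolis walk for $\pi$, every point has probability within a factor $e^{\pm\gamma}$ of its probability under $\pi$.*

To obtain this form, note that $f$ varies by at most $1$ on each subcube. The isoperimetric inequality for log-concave measures [AK91, LS93] then gives conductance $\Omega(N^{-1}D^{-3/2})$. Since $\min\pi\ge e^{-O(N)}(2N)^{-D}$, the pointwise mixing bound of [SJ89] applies.

**Lemma 3.5.** *For each dataset $z$ of size $n$, let $L_z:[-1,1]^D\to\mathbb R$ be convex, $1$-Lipschitz and computable to within $1/n$ in polynomial time. Suppose $|L_z-L_{z'}|\le1/n$ for neighbors $z,z'$. Then a polynomial-time $\varepsilon$-DP algorithm finds $\theta$ with $L_z(\theta)\le\min L_z+\tau$ with probability $1-\beta$, where*
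$$\tau=C\,\frac{D\log(2nD)+\log(1/\beta)}{\varepsilon n}.\tag{3.2}$$

*Proof.* This is the exponential mechanism [MT07]. Let $\tilde L_z$ be the computed approximation, which has sensitivity $3/n$. Apply Fact 3.4 with $f=\varepsilon nL_z/12$, $\tilde f=\varepsilon n\tilde L_z/12$, $N=nD$ and $\gamma=\varepsilon/4$.

Between neighbors, $\pi$ changes pointwise by a factor of at most $e^{\varepsilon/2}$. Hence the output law changes by a factor of at most $e^{\varepsilon}$.

Some grid point has $L_z\le\min L_z+1/n$. So the probability that $L_z(\theta)>\min L_z+3/n+s$ is at most $e^\gamma(2N)^De^{-\varepsilon ns/12}$. ∎

## 4 Pure DP Gaussian Estimation

### 4.1 The Score

For $v\in\mathbb R^D$ write $\tilde v=\binom1v$. For $w\in[0,1]^n$, let $\operatorname{def}(w)=\frac1n\sum(1-w_i)$ be the discarded mass. Let $\lambda_+(Q)=\max(\lambda_{\max}(Q),0)$. The score of $\theta$ on the dataset $z=(z_1,\dots,z_n)$ is
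$$L_z(\theta)=\min_{w\in[0,1]^n}\Big\{\operatorname{def}(w)+\lambda_+\Big(\frac1n\sum_iw_i\tilde z_i\tilde z_i^\top-M(\theta)\Big)\Big\}.\tag{4.1}$$

**Lemma 4.1** (Sensitivity and convexity). *The score satisfies the hypotheses of Lemma 3.5.*

*Proof.* The objective is jointly convex in $(w,\theta)$. So $L_z$ is convex, and the ellipsoid method evaluates it. It is $1$-Lipschitz because $\|M(\theta)-M(\theta')\|=\|\theta-\theta'\|$.

Suppose $z$ and $z'$ differ at index $i$. Take an optimal $w$ for $z$ and set $w_i=0$. The first term grows by at most $1/n$, the second does not grow, and the objective no longer involves the $i$th point. Hence $L_{z'}\le L_z+1/n$. ∎

The next lemma has a parameter $\xi$. In this section we use only $\xi=1$, for which hypothesis (4.2) holds trivially.

**Lemma 4.2** (Accuracy). *Let $z$ be an $\eta$-corruption of $y_1,\dots,y_n$, where $\frac1n\sum y_iy_i^\top\preceq I$, and let $\bar y=\frac1n\sum y_i$. Let $\eta\le t\le\xi\le1$, and assume*
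$$\frac1n\sum w_iy_iy_i^\top\succeq(1-\xi)I\quad\text{whenever }\operatorname{def}(w)\le2t.\tag{4.2}$$
*Then $L_z(\bar y)\le\eta$, and every $\theta$ with $L_z(\theta)\le t$ satisfies $\|\theta-\bar y\|\le4\sqrt{t\xi}$.*

*Proof.* We have $\frac1n\sum\tilde y_i\tilde y_i^\top\preceq M(\bar y)$. Taking $w$ to be the indicator of the uncorrupted points gives $L_z(\bar y)\le\eta$.

Now let $L_z(\theta)\le t$. Take an optimal $w$ and set it to zero on the corrupted points. Then $\operatorname{def}(w)\le2t$, and both of the matrices
$$P=M(\theta)+tI-\frac1n\sum w_i\tilde y_i\tilde y_i^\top,\qquad P'=\frac1n\sum(1-w_i)\tilde y_i\tilde y_i^\top$$
are PSD. By Cauchy–Schwarz, any PSD matrix $\begin{pmatrix}a&v^\top\\v&Q\end{pmatrix}$ has $\|v\|^2\le a\|Q\|$.

For $P$ we have $a\le3t$, and (4.2) gives $\|Q\|\le t+\xi\le2\xi$. For $P'$ we have $a\le2t$ and $\|Q\|\le\xi$. The two off-diagonal blocks are $\theta-\frac1n\sum w_iy_i$ and $\bar y-\frac1n\sum w_iy_i$. Therefore $\|\theta-\bar y\|\le\sqrt{6t\xi}+\sqrt{2t\xi}\le4\sqrt{t\xi}$. ∎

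### 4.2 One Private Step

Let $\mathsf{Step}_\sigma(z)$ run Lemma 3.5 on $L_{z/\sigma}$ and return $\sigma\theta$. For any public $\sigma>0$, this is private on every input.

**Corollary 4.3.** *Let $z$ be an $\eta$-corruption of $y_i=Vu_i+e$, where the $u_i$ are $\alpha$-regular, $V$ is linear, $\|V\|\le1$ and $\|e\|\le1$. Let $\tau$ be as in (3.2), and suppose $\eta+\tau\le1$. With probability $1-\beta$,*
$$\|\mathsf{Step}_3(z)-e\|\le12\sqrt{\eta+\tau}+\alpha.$$

*Proof.* For each unit vector $v$, the triangle inequality gives $(\frac1n\sum\langle v,y_i\rangle^2)^{1/2}\le\sqrt2+1\le3$. So Lemma 4.2 applies to $y/3$, with $t=\eta+\tau$ and $\xi=1$.

The point $\bar y/3$ lies in the cube and has score at most $\eta$. Hence, with probability $1-\beta$, Lemma 3.5 finds a point of score at most $t$. The output is then within $12\sqrt t$ of $\bar y$, and $\|\bar y-e\|\le\alpha$. ∎

We call $\|\mathsf{Step}(z)-e\|$ the *error* of the call.

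### 4.3 The Algorithm

Write the input as $X_1,\dots,X_{2n}$ and put $x_i=(X_i-X_{n+i})/\sqrt2$. The lists $(x_i)_{i\le n}$ and $(X_i)_{i\le n}$ are $2\eta$-corrupted, and from now on we rename $2\eta$ as $\eta$. Their clean values are $Fg_i$ and $\mu+Fg_i'$, where $FF^\top=\Sigma$. Each of the lists $(g_i)$ and $(g_i')$ is i.i.d. standard Gaussian.

> **Algorithm 1.**
>
> 1. Set $S=0$, $\lambda=2\sqrt d\,\kappa$ and $T_1=\lceil\log_2\lambda\rceil$. Repeat $T_1+1$ times:
> $$H\leftarrow2(S+\lambda I),\qquad z_i\leftarrow H^{-1/2}(x_ix_i^\top-S)H^{-1/2}/\sqrt2,$$
> $$S\leftarrow S+\sqrt2\,H^{1/2}\,\mathsf{Step}_3(z)\,H^{1/2},\qquad\lambda\leftarrow\lambda/2.$$
> 2. Keep the last $H$. Set $m=0$, $T_2=\lceil\log_2R\rceil$ and $r=2^{T_2}$. Repeat $T_2+1$ times:
> $$z_i\leftarrow H^{-1/2}(X_i-m)/r,\qquad m\leftarrow m+rH^{1/2}\,\mathsf{Step}_3(z),\qquad r\leftarrow r/2.$$
> 3. Output $(m,S)$.
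>
> In each loop, the last call has privacy budget $\varepsilon/4$, and the other calls share $\varepsilon/4$ equally. If some $H$ is not positive definite, stop and output $(0,I)$.

For the next two lemmas, assume that $u_i=(g_ig_i^\top-I)/\sqrt2$ and $g_i'$ are both $\alpha$-regular lists.

**Lemma 4.4** (Covariance). *In the first loop, as long as all earlier errors are at most $1/20$, each call satisfies the hypotheses of Corollary 4.3 on $z$. If moreover the last call has error $\gamma$, then $\Sigma\preceq H\preceq6\Sigma$ and $\|S-\Sigma\|_\Sigma\le9\gamma$ at the end.*

*Proof.* We show that each round begins with
$$\|S-\Sigma\|_{\Sigma+\lambda I}\le1/2.\tag{4.3}$$
This holds initially, since $\|\Sigma\|_F\le\sqrt d\,\kappa=\lambda/2$.

Given (4.3), we have $\Sigma+\lambda I\preceq H\preceq3(\Sigma+\lambda I)$. The clean value of $z_i$ is $Bu_iB^\top+e$, where
$$B=H^{-1/2}F,\qquad e=H^{-1/2}(\Sigma-S)H^{-1/2}/\sqrt2.$$
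Since $\|B\|\le1$, the map $U\mapsto BUB^\top$ has norm at most $1$. Also $\|e\|_F\le1$ by (3.1) and (4.3). These are the required hypotheses.

If the call has error $\gamma$, the updated matrix satisfies $\|S-\Sigma\|_H=\sqrt2\gamma$. As $H\preceq6(\Sigma+\frac\lambda2I)$, we get $\|S-\Sigma\|_{\Sigma+\lambda I/2}\le9\gamma$. This restores (4.3) when $\gamma\le1/20$.

In the last round $\lambda\le1$, so $\lambda I\preceq\Sigma$. Hence $H\preceq6\Sigma$, and $\|S-\Sigma\|_\Sigma\le9\gamma$. ∎

**Lemma 4.5** (Mean). *Suppose $\Sigma\preceq H\preceq6\Sigma$. In the second loop, as long as all earlier errors are at most $1/20$, each call satisfies the hypotheses of Corollary 4.3 on $z$. If moreover the last call has error $\gamma$, then $\|m-\mu\|_\Sigma\le3\gamma$ at the end.*

*Proof.* The invariant is $\|m-\mu\|_H\le r$. It holds initially because $H\succeq I$.

The clean value of $z_i$ is $Vg_i'+e$, with $V=H^{-1/2}F/r$ and $e=H^{-1/2}(\mu-m)/r$. Both have norm at most $1$, since $r\ge1$ in every round. A call with error $\gamma$ leaves $\|m-\mu\|_H=r\gamma$, which restores the invariant. In the last round $r=1$, and (3.1) finishes the proof. ∎

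### 4.4 Putting it Together

*Proof of Theorem 1.2.* Each $z_i$ depends only on $x_i$ or $X_i$ and on earlier outputs. So changing one input point changes at most one $z_i$ in each call. By composition, Algorithm 1 is $\varepsilon$-DP. It makes $O(\log(d\kappa R))$ calls, each in polynomial time.

For accuracy, we may assume $\eta\le10^{-6}$, since otherwise the claimed bound is trivial. We may also assume $\alpha\le10^{-3}$. Condition on the regularity given by Lemma 3.3, and give each call failure probability $\beta=10^{-3}/(T_1+T_2+2)$.

By (3.2), the three terms of the sample bound ensure the following.

- The first $T_1$ covariance calls have $D\le d^2$ and budget $\varepsilon/(4T_1)$. They have $\tau\le10^{-6}$ once $n\ge\widetilde O(d^2\log\kappa/\varepsilon)$.
- The first $T_2$ mean calls have $D=d$ and budget $\varepsilon/(4T_2)$. They have $\tau\le10^{-6}$ once $n\ge\widetilde O(d\log R/\varepsilon)$.
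- The two final calls have $\tau\le\alpha^2$ once $n\ge\widetilde O(d^2/(\alpha^2\varepsilon))$. This also covers the requirement of Lemma 3.3.

Apply Corollary 4.3 inductively, using Lemmas 4.4 and 4.5. With probability at least $0.998$ overall, every error is at most $1/20$, and the two final errors are $O(\alpha+\sqrt\eta)$. The total variation distance is therefore $O(\alpha+\sqrt\eta)$. Rescaling $\alpha$ by a constant completes the proof. ∎

The only property of the sample that we used is regularity. On that event, the analysis holds for every admissible $(\mu,F)$ and every corruption. This is why all rounds can reuse the same data.

## 5 Sharper Robustness

Once the data are nearly isotropic, Lemma 4.2 applies with small $\xi$.

**Lemma 5.1.** *In Lemma 3.3, the following also holds, except with additional probability $10^{-4}$. For all $t\in[\alpha,1/4]$ and all $w$ with $\operatorname{def}(w)\le2t$,*
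$$\frac1n\sum w_iu_iu_i^\top\succeq\big(1-Ct\log^p(1/t)\big)I.$$

*Proof.* Each set $\{u:\langle v,u\rangle^2>s\}$ is a union of two halfspaces. By the VC inequality [Ver18], the empirical and true probabilities of all these sets differ by at most $C\sqrt{D/n}\le\alpha$.

For unit $v$, we have $\Pr[\langle v,u_i\rangle^2>s]\le2e^{-cs^{1/p}}$. For $p=2$ this is the Hanson–Wright inequality [Ver18]. So $\mathbb E\min(\langle v,u_i\rangle^2,\Lambda)\ge1-t$ for $\Lambda=C\log^p(1/t)$. Integrating the VC bound over $s\in[0,\Lambda]$ gives
$$\frac1n\sum w_i\langle v,u_i\rangle^2\ge\frac1n\sum\min(\langle v,u_i\rangle^2,\Lambda)-2t\Lambda\ge1-t-\alpha\Lambda-2t\Lambda.\qquad∎$$

**Lemma 5.2.** *Let the $u_i$ satisfy the conclusions of Lemmas 3.3 and 5.1. Let $t=\eta+\alpha\le1/4$ and $\tau\le\alpha$. Let $z$ be an $\eta$-corruption of $y_i=Vu_i+e$, where the singular values of $V$ lie in $[1-r,1+r]$ and $\|e\|\le r$. If*
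$$C_0\,t\log^{p/2}(1/t)\le r\le1/5$$
*for a large constant $C_0$, then $\mathsf{Step}_{1+3r}(z)$ has error at most $r/10$ with probability $1-\beta$.*

*Proof.* Let $v$ be a unit vector and let $\operatorname{def}(w)\le2t$. The triangle inequality gives
$$\Big(\frac1n\sum\langle v,y_i\rangle^2\Big)^{1/2}\le(1+r)\sqrt{1+\alpha}+r\le1+3r,$$
$$\Big(\frac1n\sum w_i\langle v,y_i\rangle^2\Big)^{1/2}\ge(1-r)\sqrt{1-Ct\log^p(1/t)}-r.$$
So Lemma 4.2 applies to $y/(1+3r)$ with $\xi=O(r+t\log^p(1/t))$. As in Corollary 4.3, the error is
$$O(\sqrt{t\xi}+\alpha)=O\big(\sqrt{tr}+t\log^{p/2}(1/t)\big),$$
which is at most $r/10$ when $C_0$ is large. ∎

*Proof of Theorem 1.3.* We may assume $\alpha$ is small. Spend half the budget on Algorithm 1 with constant accuracy, so that $\|S-\Sigma\|_\Sigma$ and $\|m-\mu\|_\Sigma$ are at most $a=1/10$.

While $2a\ge C_0t\log(1/t)$, perform one covariance update and one mean update, and then halve $a$. Both updates are as in Algorithm 1, with $H$ equal to the current $S$, with the scale $r$ set to $1$, and with $\mathsf{Step}_{1+6a}$ in place of $\mathsf{Step}_3$.

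We check that both errors remain at most $a$. For $B=S^{-1/2}F$, the eigenvalues of $BB^\top$ lie in $[1-2a,1+2a]$. Hence so do the singular values of $B$ and of $U\mapsto BUB^\top$. Both offsets $e$ have norm at most $2a$. By Lemma 5.2, each call has error at most $a/5$. By (3.1), the new errors in $\|\cdot\|_\Sigma$ are at most $(1+a)\sqrt2\,a/5\le a/2$.

There are $O(\log(1/\alpha))$ rounds, which share the remaining budget. So $\tau\le\alpha$ once $n\ge\widetilde O(d^2/(\alpha\varepsilon))$. At the end,
$$a=O(t\log(1/t))=O\big(\eta\log(1/\eta)+\alpha\log(1/\alpha)\big).$$
Decreasing $\alpha$ by a logarithmic factor gives the theorem. ∎

**Remark 5.3.** If $\Sigma=I$ is known, fix $H=S=I$ and perform only the mean updates. Then $p=1$, and we can continue until $a=O(t\sqrt{\log(1/t)})$. This uses $\widetilde O(d/\alpha^2+d/(\alpha\varepsilon)+d\log R/\varepsilon)$ samples.

## 6 Approximate DP Robust Estimation

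### 6.1 Sampling from a Consensus

Fix $\rho\ge1$. Two matrices are *within a factor $q$* if each is $\preceq q$ times the other. We say that $A$ *agrees with* $B$ if both are positive definite, they are within a factor $4$, and $\|A-B\|_A\le\rho$.

**Lemma 6.1.** *Let $k\ge C\rho\sqrt s\log(2/\delta)/\varepsilon$. There is a polynomial-time algorithm on lists $A_1,\dots,A_k$ that is $(\varepsilon,\delta)$-DP under replacement of one entry and has the following guarantee. Suppose some $0.9k$ entries all agree with one another. Then, with probability $1-10^{-4}$, it outputs $s$ independent samples from $\mathcal N(0,\bar A)$. Here $\bar A$ is a function of the list and is within a factor $16$ of each of those entries.*

*Proof.* Let $q_i$ be the fraction of entries with which $A_i$ agrees. Put
$$w_i=\max(q_i-0.6,\,0),\qquad W=\sum w_i,\qquad\bar A=\frac1W\sum w_iA_i.$$
If $W>0$ and $W+\mathrm{Lap}(4/\varepsilon)\ge0.2k$, output the samples. Otherwise output $\perp$.

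*Utility.* The hypothesis gives $W\ge0.27k$, so the test passes with the stated probability. Every entry of positive weight agrees with one of the $0.9k$ given entries. It is therefore within a factor $16$ of all of them, and so is $\bar A$.

*Privacy.* Replacing one entry changes its own weight by at most $1$ and each other weight by at most $1/k$. So $|W-W'|\le2$, and the test is $\varepsilon/2$-DP. If $\min(W,W')<0.1k$, both lists pass with probability at most $\delta$, and we are done.

Otherwise, take any two entries of positive weight, from either list. Each agrees with more than $0.6k$ entries, so they agree with a common unchanged entry. They are therefore within a factor $16$, and at distance at most $17\rho$ in the norm of either one. The normalized weights, viewed as distributions on matrices, differ by $O(1/k)$ in total variation. Hence
$$\Delta:=\|\bar A-\bar A'\|_{\bar A}=O(\rho/k).$$

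The eigenvalues $\lambda_j$ of $\bar A^{1/2}\bar A'^{-1}\bar A^{1/2}$ satisfy $\sum(\lambda_j-1)^2\le4\Delta^2$. Under $\bar A$, the log-likelihood ratio of the $s$ samples is
$$\frac12\sum_{l\le s}\sum_{j\le d}\big((\lambda_j-1)\zeta_{lj}^2-\log\lambda_j\big),$$
where the $\zeta_{lj}$ are independent standard Gaussians. Its mean is $O(s\Delta^2)$. By Bernstein's inequality, with probability $1-\delta$ it exceeds its mean by $O(\Delta\sqrt s\log(2/\delta))$ at most. The total is at most $\varepsilon/2$, so the samples are $(\varepsilon/2,\delta)$-indistinguishable. ∎

### 6.2 Putting it Together

*Proof of Theorem 1.4.* We use four stages, each with budget $(\varepsilon/4,\delta/4)$, and stop if any of them returns $\perp$. Condition on Lemmas 3.3 and 5.1 for $(g_i)$ with $p=1,2$, and for $(g_i')$ with $p=1$. In particular, the uncorrupted $x_i$ satisfy
$$\|x_i\|_\Sigma^2\le K\qquad\text{and}\qquad\sum_{i\text{ uncorrupted}}x_ix_i^\top\succeq\tfrac n2\Sigma.\tag{6.1}$$

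**Stage 1: a filter.** Let $s=C\log n$ and $\rho=1$, and take $k$ as in Lemma 6.1. Split the $x_i$ into $k$ equal batches. Each has size at least $\widetilde O(d^2)$.

On each batch, run the first loop of Algorithm 1 *non-privately*, letting $\mathsf{Step}$ minimize the score. Start from $\kappa=2+2\max\|x_i\|^2$, with the maximum taken over the batch, and end with a round in which $\lambda\le2^{-b}$. No privacy budget is spent here, so the number of rounds does not affect the sample size.

At most $5\%$ of the batches are more than $20\eta$-corrupted. With probability $1-10^{-4}$, at most $5\%$ violate Lemma 3.3 or Lemma 5.1 at a small constant accuracy. For every remaining batch, the batch version of (6.1) shows that $\Sigma\preceq\kappa I$. The proof of Lemma 4.4 then gives an estimate with $\|S_j-\Sigma\|_\Sigma\le1/10$. Such estimates have $\|S_j^{-1}-\Sigma^{-1}\|_{\Sigma^{-1}}\le1/9$, so their inverses agree with one another.

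Apply Lemma 6.1 to the inverses, using $0$ for any estimate that is not positive definite. It releases $h_1,\dots,h_s\sim\mathcal N(0,\bar A)$, with $\bar A$ within a factor $20$ of $\Sigma^{-1}$. Define
$$\phi(x)=\frac1s\sum_l\langle h_l,x\rangle^2.$$
Given the data, $\phi(x_i)$ is distributed as $(x_i^\top\bar Ax_i)\,\chi_s^2/s$. By a union bound, with probability $1-10^{-4}$ every $\phi(x_i)$ is within a factor $40$ of $\|x_i\|_\Sigma^2$.

**Stage 2: a preconditioner.** For this stage only, replace $x_i$ by $0$ whenever $\phi(x_i)>40K$. This keeps every uncorrupted point, and afterwards all points have $\|x_i\|_\Sigma^2\le1600K$. By (6.1), the matrix $A=\sum x_ix_i^\top$ satisfies
$$\tfrac n2\Sigma\preceq A\preceq1600Kn\,\Sigma,\qquad\|x_i\|_A^2\le3200K/n.$$

Now let $s=Cd$ and $\rho=2\sqrt d$, so that $k=O(d\log(2/\delta)/\varepsilon)$. Assign each index independently to one of $k$ uniformly random batches. Let $A_j$ be $k$ times the sum of $x_ix_i^\top$ over batch $j$. Then $\mathbb EA_j=A$. Since $\phi$ is public, changing one input point changes at most one $A_j$.

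Our sample bound gives $n\ge CKk\log(2d)$. By Fact 3.1, each $A_j$ lies between $A/2$ and $3A/2$ with probability $1-10^{-6}$. By Markov's inequality, $0.9k$ of them do so with probability $1-10^{-5}$, and these agree with one another.

Lemma 6.1 now releases $Cd$ Gaussian samples. With probability $1-10^{-4}$, their empirical second moment is within a factor $2$ of their covariance [Ver18], and hence within a factor $64$ of $A$. A public rescaling gives $H_0$ with $H_0\preceq\Sigma\preceq\kappa H_0$, where $\kappa=O(K)$. Multiply all the original data by $H_0^{-1/2}$.

**Stage 3: a center.** We use the stability-based histogram [Vad17]. For any partition of $\mathbb R$ into bins, it is $(\varepsilon,\delta)$-DP, and with probability $1-\beta$ it reports all counts to within $O(\log(n/\beta\delta)/\varepsilon)$. Apply it to each coordinate of $(X_i)_{i\le n}$, with bins of width $20\sqrt\kappa$ and budget $(\varepsilon/4d,\delta/4d)$. All counts are accurate to within $0.1n$ once $n\ge\widetilde O(d\log(1/\delta)/\varepsilon)$.

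By regularity and Chebyshev's inequality, in each coordinate at least $98\%$ of the clean points lie within $10\sqrt\kappa$ of the mean. One of the at most two bins meeting this interval holds at least $0.4n$ points. Every bin missing the interval holds at most $0.1n$. So the heaviest reported bin meets the interval. Subtracting the centers of these bins leaves a mean of norm at most $R=20\sqrt{d\kappa}$.

**Stage 4: estimation.** Run the algorithm of Theorem 1.3 and undo the affine change of coordinates. This change affects only $(\mu,F)$ and leaves the $g_i$ and $g_i'$ unchanged, so the analysis still applies. Since $\kappa$ and $R$ are $\mathrm{poly}(d,\log n)$, the sample bound follows.

The failure probabilities sum to less than $0.01$, and privacy follows by composition. If $\Sigma=I$ is known, skip the first two stages and use Remark 5.3 in the last. ∎

## 7 Conclusion

A single convex score, applied repeatedly in changing coordinates, suffices for private and robust Gaussian estimation. Two questions remain.

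1. Can a faster sampler, adapted to the score (4.1), replace the grid walk? Our running time is a large polynomial.
2. Can an equally short argument give the additive $\log(1/\delta)/\varepsilon$ term of [HKMN23]?
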